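\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\numberwithin{equation}{section} \swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{Models}{The Model Spaces}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{Structure}{Structure of the Paper}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SLt}{\widetilde{\operatorname{SL}_2(\R)}}

\begin{document}

\title{Geometric Structures, Heat Invariants and a Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 53C30}
\keywords{Laplace spectrum, heat invariants, locally homogeneous three-manifolds}

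\begin{abstract}
Lin, Schmidt and Sutton showed that, for several three-dimensional geometries, four heat invariants identify a closed manifold up to local isometry among locally homogeneous three-manifolds. Their proof treats the geometries in turn. We give a short proof of their main theorem in which all six unimodular Lie groups are handled by one inequality: the discriminant of the three Christoffel symbols of a Milnor frame is non-negative. The argument also shows that local geometry is determined unless the ratio $|\Ric|^2/\Scal^2$ lies in $(\frac12,\frac59)$ with $\Scal>0$, or in $(\frac12,3)$ with $\Scal<0$.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:Intro}

A property of a closed Riemannian manifold is \emph{audible}, in the language that goes back to Kac \cite{Kac}, when it can be read from the eigenvalues of the Laplace operator. Berger \cite{Berger} proved that constant sectional curvature is audible in dimensions two and three, and Tanno \cite{Tanno} extended this to dimensions four and five. Local geometry in general is not audible: Gordon \cite{Gordon} constructed isospectral closed manifolds that are not locally isometric, and Schueth \cite{Schueth} found such pairs in dimension four. In dimension three, Lin, Schmidt and Sutton \cite{LSS} studied the question for locally homogeneous metrics. Our purpose is to give a short proof of their main theorem.

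\subsection{Geometric structures in dimension three}
All manifolds are connected. As in \cite{LSS}, the starting point is the following standard classification.

\begin{Models}[\cite{Singer, Sekigawa, Scott}; see also \cite{IJ}]
The universal Riemannian cover of a closed locally homogeneous three-manifold is isometric to a space $X$ of one of two types:
\begin{enumerate}
\item[(S)] $\mathbb H^3$, $S^2\times\R$ or $\mathbb H^2\times\R$, with a constant multiple of its standard symmetric metric;
\item[(G)] one of the simply-connected unimodular Lie groups $\R^3$, $\Nil$, $\R^2\rtimes_R\R$, $S^3$, $\Sol$ and $\SLt$, with a left-invariant metric.
\end{enumerate}
\end{Models}

\noindent
Here $\R^2\rtimes_R\R$ is the universal cover of the group of orientation-preserving motions of the Euclidean plane. A manifold covered by $X$, with any of the metrics just listed, is said to be \emph{modeled on the $X$-geometry}.

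\subsection{On the audibility of the model space}
The heat invariants $a_0,a_1,\ldots$ of a closed Riemannian manifold, recalled in Section~\ref{sec:Heat}, are determined by its spectrum. The Ricci eigenvalues $\nu_1,\nu_2,\nu_3$ of a locally homogeneous three-manifold $(M,g)$ are constant, and we write
$$P_1=\nu_1+\nu_2+\nu_3,\qquad P_2=\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1,\qquad P_3=\nu_1\nu_2\nu_3,$$
$$D=P_1^2-4P_2.$$
Thus $\Scal=P_1$ and $|\Ric|^2=P_1^2-2P_2$. Quantities attached to a second manifold $(M',g')$ carry a prime.

\begin{thm}[Lin, Schmidt and Sutton {\cite[Theorem 1.1]{LSS}}]\label{thm:Main}
Let $(M,g)$ and $(M',g')$ be closed locally homogeneous three-manifolds with the same heat invariants $a_0,a_1,a_2,a_3$.
\begin{enumerate}
\item If $(M,g)$ is modeled on the $X$-geometry, where $X$ is $S^2\times\R$, $\mathbb H^2\times\R$, $\Nil$ or $\R^2\rtimes_R\R$, then the two manifolds are locally isometric.
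\item If $(M,g)$ is modeled on the $S^3$-geometry, then so is $(M',g')$, and the signatures of their Ricci tensors agree. Moreover, the round metric has a neighborhood $\mathcal U$ among left-invariant metrics on $S^3$ such that the two manifolds are locally isometric whenever $(M,g)$ is covered by a metric in $\mathcal U$.
\item If $(M,g)$ is modeled on the $\SLt$-geometry, has Ricci signature $(+,-,-)$ and has $P_2>0$, then $(M',g')$ has the same three properties. If also $D<0$, then the two manifolds are locally isometric.
\item If both manifolds are modeled on the $\Sol$-geometry, then they are locally isometric.
\end{enumerate}
\end{thm}

All four statements follow from a single description of the pairs that these heat invariants can fail to separate.

\begin{thm}\label{thm:Pairs}
Let $(M,g)$ and $(M',g')$ be closed three-manifolds modeled on the $X$-geometry and the $X'$-geometry, respectively, with the same heat invariants $a_0,a_1,a_2,a_3$. Then $P_1=P_1'$ and $P_2=P_2'$. If their universal Riemannian covers are not isometric, then one of the following holds.
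\begin{enumerate}
\item[(a)] $P_1>0$ and $\frac29P_1^2<P_2<\frac14P_1^2$. In this case $X=X'=S^3$, and both Ricci tensors are positive definite.
\item[(b)] $P_1<0$ and $-P_1^2<P_2<\frac14P_1^2$. In this case either $X=X'=\SLt$, or else $\{X,X'\}=\{\SLt,\Sol\}$ and $P_2\le0$.
\end{enumerate}
\end{thm}

\subsection{On earlier work}
Several ingredients of our argument come from \cite{LSS}: expressing the heat invariants through the $P_j$; the fact that, for non-degenerate Ricci tensors, they leave at most two values for $P_3$; and the recovery of a metric from its structure constants, for which the authors credit Schueth. A discriminant also appears there, in the treatment of the two product geometries. The use of symmetric polynomials in the Christoffel symbols comes from the sequel \cite{LSS2} on elliptic three-manifolds, which builds on unpublished work of Schmidt and Sutton. We prove what we need of these ingredients. Apart from the classification above, the proof quotes only the classical formulas for the heat invariants and Milnor's description of left-invariant metrics.

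In \cite{LSS}, the second value of $P_3$ is examined one geometry at a time, and for $S^3$ one Ricci signature at a time.\footnote{Statements about \cite{LSS} refer to the preprint of May 2019. They have not been checked against the revised text published in 2024.} This requires a description of the Ricci eigenvalues of each group, separate arguments for degenerate Ricci tensors, and an estimate for a polynomial of degree six over a planar region. Our simplification is to choose the member of the pair with the \emph{larger} value of $P_3$, whatever its geometry. For that manifold, the discriminant of the Christoffel symbols gives
$$0<11P_3<P_1(9P_2-2P_1^2),$$
and Theorem~\ref{thm:Pairs} follows on considering the sign of $P_1$.

\begin{Structure}
Section~\ref{sec:Heat} identifies the information carried by the first four heat invariants and evaluates it in a Milnor frame. In Section~\ref{sec:Hear} we deal with the spaces of type (S) by a comparison of signs, establish the inequality above, and deduce Theorems~\ref{thm:Pairs} and~\ref{thm:Main}.
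\end{Structure}

\section{\bf Heat Invariants and Milnor Frames}\label{sec:Heat}

From now on $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, and $\sum$ denotes the sum over the three such permutations.

\subsection{The first four heat invariants}
The heat invariants of a closed Riemannian three-manifold are the coefficients in the expansion
$$\operatorname{Tr}(e^{-t\Delta})\sim(4\pi t)^{-3/2}(a_0+a_1t+a_2t^2+\cdots),\qquad t\searrow0.$$
They are integrals of local curvature invariants, which are constant when the metric is locally homogeneous. In that case the classical formulas \cite{Sakai, Tanno} read
$$a_0=\vol(M,g),\qquad \frac{6a_1}{a_0}=\Scal,\qquad \frac{360a_2}{a_0}=5\Scal^2+2\bigl(|R|^2-|\Ric|^2\bigr),$$
\begin{align*}
\frac{720a_3}{a_0}={}&\frac59\Scal^3+\frac23\Scal\bigl(|R|^2-|\Ric|^2\bigr)-\frac19|\nabla R|^2-\frac{26}{63}|\nabla\Ric|^2\\
&+\frac1{63}\bigl(24C_1-8C_2+20C_3-36C_4\bigr).
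\end{align*}
Here, with $\rho=\Ric$ and with repeated indices summed in an orthonormal frame,
\begin{align*}
C_1&=R_{abcd}R_{cdef}R_{efab}, & C_2&=\rho_{ab}R_{acde}R_{bcde},\\
C_3&=\rho_{ab}\rho_{cd}R_{acbd}, & C_4&=\rho_{ab}\rho_{bc}\rho_{ca},
\end{align*}
and the sign of $R$ is such that $R_{1212}$ is a sectional curvature.

\begin{prop}\label{prop:Heat}
For closed locally homogeneous three-manifolds, $a_0,a_1,a_2,a_3$ determine, and are determined by, the volume, $P_1$, $P_2$ and
$$Q=|\nabla\Ric|^2+14P_3.$$
\end{prop}

\begin{proof}
In dimension three, the Hodge star of a local orientation identifies the curvature operator with $\frac12\Scal\cdot I-\Ric$. Since $\Scal$ is constant, this gives
$$|R|^2=4|\Ric|^2-\Scal^2,\qquad |\nabla R|^2=4|\nabla\Ric|^2.$$
In particular, $6a_1/a_0=P_1$ and $360a_2/a_0=9P_1^2-12P_2$.

In an orthonormal basis of Ricci eigenvectors, the only components of $R$ that can be non-zero are, up to symmetries, $R_{jkjk}=K_i=\frac12P_1-\nu_i$. Hence
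$$C_1=8\sum K_i^3,\quad C_2=2\sum K_i^2(\nu_j+\nu_k),\quad C_3=2\sum K_i\nu_j\nu_k,\quad C_4=\sum\nu_i^3.$$
These are symmetric cubic forms in the $\nu_i$, and so are linear combinations of $P_1^3$, $P_1P_2$ and $P_3$. We need only the coefficients of $P_3$, which can be found by setting $P_1=0$. Then $K_i=\nu_j+\nu_k=-\nu_i$ and $\sum\nu_i^3=3P_3$, so the coefficients are $-24$, $-6$, $-6$ and $3$. As $\frac1{63}(-576+48-120-108)=-12$ and $\frac49+\frac{26}{63}=\frac67$, there are universal constants $\alpha$ and $\beta$ with
\[
\frac{720a_3}{a_0}=\alpha P_1^3+\beta P_1P_2-\frac67Q.\qedhere
\]
\end{proof}

\subsection{The geometry of unimodular Lie groups}
We use the following facts from \cite[Section 4]{Milnor}. A space of type (G) has a left-invariant orthonormal frame $E_1,E_2,E_3$, called a \emph{Milnor frame}, with $[E_j,E_k]=\lambda_iE_i$ for real constants $\lambda_i$. Define $\mu_1,\mu_2,\mu_3$ by $\lambda_i=\mu_j+\mu_k$. Then the frame diagonalizes the Ricci tensor, with eigenvalues
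$$\nu_i=2\mu_j\mu_k.$$
The group is $S^3$ exactly when all three products $\lambda_j\lambda_k$ are positive. It is $\Sol$ or $\SLt$ exactly when one of these products is negative, and for $\Sol$ one of the $\lambda_i$ vanishes.

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the $\mu_i$, and put $T=2\sigma_1^2$. Then
\begin{equation}\label{eqn:Sigma}
P_1=2\sigma_2,\qquad P_2=4\sigma_1\sigma_3,\qquad P_3=8\sigma_3^2.
\end{equation}
It follows that
\begin{equation}\label{eqn:Product}
P_3\ge0,\qquad T\ge0,\qquad P_3T=P_2^2,
\end{equation}
and that
\begin{equation}\label{eqn:Lambda}
2\lambda_j\lambda_k=2(\mu_i+\mu_k)(\mu_i+\mu_j)=2\mu_i^2+P_1.
\end{equation}
Since the $\mu_i$ are real, their discriminant
$$\prod(\mu_j-\mu_k)^2=\sigma_1^2(\sigma_2^2-4\sigma_1\sigma_3)-27\sigma_3^2+18\sigma_1\sigma_2\sigma_3-4\sigma_2^3$$
is non-negative. After multiplication by $8$, this says that
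\begin{equation}\label{eqn:Disc}
27P_3-DT\le2P_1(9P_2-2P_1^2).
\end{equation}

\begin{lem}\label{lem:Group}
A space of type {\rm(G)} is determined up to isometry, among such spaces, by $P_1$, $P_2$, $P_3$ and $T$. Moreover,
\begin{equation}\label{eqn:Sum}
Q=5P_3+DT+2P_1(P_2-D).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqn:Sigma}, the four numbers determine $\sigma_2$, and they determine $(\sigma_1,\sigma_3)$ up to a common sign. So they determine the $\mu_i$, and hence the $\lambda_i$, up to order and a common sign. Both ambiguities can be removed by permuting the vectors of the Milnor frame and, if necessary, negating all three. The linear map matching two frames with equal structure constants is an isometric isomorphism of Lie algebras, and it integrates to an isometry of the simply-connected groups.

Next, Koszul's formula gives
$$\nabla_{E_i}E_i=0,\qquad\nabla_{E_i}E_j=\mu_iE_k,\qquad\nabla_{E_i}E_k=-\mu_iE_j.$$
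Thus the $(j,k)$ and $(k,j)$ entries of $\nabla_{E_i}\Ric$ equal $\mu_i(\nu_j-\nu_k)$, and its other entries vanish. Using $\sum2\mu_i^2=T-2P_1$ and $2\mu_i^2\nu_i=\nu_j\nu_k$, we find
\begin{align*}
|\nabla\Ric|^2=\sum2\mu_i^2(\nu_j-\nu_k)^2&=\sum2\mu_i^2\bigl(D+2P_1\nu_i-3\nu_i^2\bigr)\\
&=D(T-2P_1)+2P_1P_2-9P_3.
\end{align*}
Adding $14P_3$ gives \eqref{eqn:Sum}.
\end{proof}

\section{\bf Which Geometric Structures Can Sound Alike?}\label{sec:Hear}

Let $(M,g)$ and $(M',g')$ be closed locally homogeneous three-manifolds with the same $a_0,a_1,a_2,a_3$, and let $X$ and $X'$ be any model spaces covering them. By Proposition~\ref{prop:Heat}, they share $P_1$, $P_2$, $D$ and $Q$.

\subsection{On the audibility of the spaces of type (S)}

\begin{prop}\label{prop:Symmetric}
If $X$ or $X'$ is of type {\rm(S)}, then $X$ and $X'$ are isometric.
\end{prop}

\begin{proof}
A space of type (S) has parallel Ricci tensor, with eigenvalues $(c,c,c)$ where $c<0$, or $(c,c,0)$ where $c\ne0$. So it has $P_2>0$ and $Q=14P_3\le0$. By \eqref{eqn:Product}, a space of type (G) with $P_2>0$ has $Q\ge14P_3>0$. Hence $X$ and $X'$ are both of type (S), and $P_3=Q/14=P_3'$. They therefore have the same Ricci eigenvalues, and these distinguish the spaces of type (S) from one another.
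\end{proof}

\subsection{On the audibility of left-invariant metrics}

\begin{prop}\label{prop:Key}
Suppose that $X$ and $X'$ are of type {\rm(G)} and are not isometric. Then $P_3\ne P_3'$ and $D>0$. If the spaces are labeled so that $P_3>P_3'$, then
\begin{equation}\label{eqn:Key}
0<11P_3<P_1(9P_2-2P_1^2).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eqn:Sum} and \eqref{eqn:Product},
\begin{equation}\label{eqn:SumProduct}
5P_3+DT=5P_3'+DT',\qquad P_3T=P_2^2=P_3'T'.
\end{equation}
Suppose that $P_3=P_3'$. Then $T\ne T'$ by Lemma~\ref{lem:Group}, so \eqref{eqn:SumProduct} forces $D=P_3=0$, and hence $P_2=0$ and $P_1=0$. Both spaces are then Ricci-flat, hence flat, hence isometric, which is a contradiction.

We may therefore assume that $P_3>P_3'\ge0$. By \eqref{eqn:SumProduct}, the pairs $(5P_3,DT)$ and $(5P_3',DT')$ have the same sum and the same product, so they agree up to order. Their first entries differ, so
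\begin{equation}\label{eqn:Swap}
DT=5P_3',\qquad DT'=5P_3.
\end{equation}
Since $T'\ge0$ and $P_3>0$, the second equation gives $D>0$. The first gives $27P_3-DT>22P_3$, and \eqref{eqn:Key} follows from \eqref{eqn:Disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pairs}]
We have seen that $P_1=P_1'$ and $P_2=P_2'$. Suppose that $X$ and $X'$ are not isometric. By Proposition~\ref{prop:Symmetric} both are of type (G), so Proposition~\ref{prop:Key} applies. It gives $P_2<\frac14P_1^2$ and, since the theorem is symmetric in the two manifolds, we may assume that $P_3>P_3'$. By \eqref{eqn:Key}, $P_1\ne0$.

\smallskip
\noindent\emph{The case $P_1>0$.} Here \eqref{eqn:Key} gives $P_2>\frac29P_1^2$, and \eqref{eqn:Lambda} shows that both groups are $S^3$. By \eqref{eqn:Product}, both $P_3$ and $P_3'$ are positive. For each space, then, the polynomial $\prod(x+\nu_i)$ has positive coefficients, so all the Ricci eigenvalues are positive. This is (a).

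\smallskip
\noindent\emph{The case $P_1<0$.} Suppose that $P_2\le-P_1^2$. Then $D\ge5P_1^2$. Also $9P_2-2P_1^2\ge11P_2$, so \eqref{eqn:Key} gives $0<P_3<P_1P_2$. By \eqref{eqn:Swap} and \eqref{eqn:Product},
$$5P_3P_3'=DP_2^2\ge5P_1^2P_2^2>5P_3^2,$$
contrary to $P_3>P_3'$. Hence $P_2>-P_1^2$; equivalently, both spaces have $|\Ric|^2<3P_1^2$.

If one of the groups were neither $\Sol$ nor $\SLt$, then \eqref{eqn:Lambda} would give $2\mu_i^2\ge|P_1|$ for that group and every $i$. Then $\nu_i^2=(2\mu_j^2)(2\mu_k^2)\ge P_1^2$ for every $i$, contrary to $|\Ric|^2<3P_1^2$. So each group is $\Sol$ or $\SLt$.

Finally, $\Sol$ satisfies $0=\lambda_1\lambda_2\lambda_3=\sigma_1\sigma_2-\sigma_3$, so by \eqref{eqn:Sigma} the product of its Ricci eigenvalues is $P_1P_2$. Since $P_3\ne P_3'$, at most one of the groups is $\Sol$. If one is, then $P_1P_2\ge0$ by \eqref{eqn:Product}, and so $P_2\le0$. This is (b).
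\end{proof}

\subsection{The proof of the theorem of Lin, Schmidt and Sutton}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $\mathcal U$ be the set of left-invariant metrics on $S^3$ with $D<0$. It is open, and it contains every round metric, since Ricci eigenvalues $(c,c,c)$ give $D=-3c^2$.

If the universal covers are isometric, all the conclusions hold. Otherwise, alternative (a) or (b) of Theorem~\ref{thm:Pairs} holds. Neither allows the hypothesis of (1), the hypothesis of (4), or $D<0$. This proves (1), (4) and the last assertions of (2) and (3).

If $X=S^3$, then (a) holds, which gives the rest of (2). If $X=\SLt$ and $P_2>0$, then (b) holds, with $X'=\SLt$ and $P_2'>0$. The Ricci eigenvalues of $(M',g')$ have negative sum and, by \eqref{eqn:Product}, positive product. Their signs are therefore $(+,-,-)$, which gives the rest of (3).
\end{proof}

We end with two remarks that are not needed for the proof.

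\begin{rem}
A non-flat left-invariant metric on $\R^2\rtimes_R\R$ has Ricci eigenvalues $(c,-d,-c)$ with $c>d>0$. In the preprint \cite{LSS}, the second candidate for $P_3$ is discarded in this case as being negative. Its value is in fact $DP_2^2/(5P_3)=c^2(d^2+4c^2)/(5d)>0$, so a further argument is required. The case $P_1<0$ above supplies one, because here $P_2=-c^2<-d^2=-P_1^2$.
\end{rem}

\begin{rem}
In Theorem~\ref{thm:Main}(4) it is not enough to assume that one of the manifolds is modeled on the $\Sol$-geometry. Any real triple $\nu$ with $P_3>0$ is realized by a space of type (G), namely the one with $\mu_i=\sqrt{P_3/2}\,/\nu_i$. Let $X$ and $X'$ correspond in this way to the roots of
$$x^3+4x^2-x-4\qquad\text{and}\qquad x^3+4x^2-x-1.$$
The first cubic has roots $1,-1,-4$, which give $X=\Sol$. The second has three real roots, because its values at $-5,-1,0,1$ alternate in sign. Both spaces have $P_1=-4$, $P_2=-1$ and $5P_3+DT=25$, and hence the same $Q$. Both groups contain cocompact lattices \cite{RV}, and the automorphisms of $\Sol$ that dilate its normal subgroup $\R^2$ produce lattices of any prescribed covolume. By Proposition~\ref{prop:Heat}, we obtain closed quotients with the same $a_0,a_1,a_2,a_3$ and different Ricci eigenvalues, and Theorem~\ref{thm:Pairs} shows that $X'=\SLt$. We do not claim that these quotients are isospectral.
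\end{rem}

\end{document}
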